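\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thm}[2]{\medskip\noindent\textbf{Theorem #1.} \emph{#2}\medskip}

\begin{document}

\title{Nearly Tight Bounds on the Query Complexity of Correlated Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of payoff queries needed to find a \emph{correlated
equilibrium} of an $n$-player game with two strategies per player. Up to factors
polynomial in $n$, an $\eps$-equilibrium with $\eps<1/2$ costs $2^{(1-2\eps)n}$
queries deterministically, and $\min\{2^n,1/\eps\}$ queries with randomization.
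For exact equilibria and payoffs of $\Theta(n)$ bits, both complexities are
$2^n/\sqrt n$ up to a factor of $O(\sqrt{\log n})$. Randomized algorithms need
$2^{n-O(\log^2 n)}$ queries for an exact equilibrium even when all payoffs are
$0$ or $1$. The lower bounds count queries only, whatever the form of the output.
This answers two questions of Hart and Nisan.
\end{abstract}

\section{Introduction}

A correlated equilibrium (Aumann 1974) of an $n$-player bi-strategy game is a
solution of $2n$ linear inequalities, and some solution is supported on $O(n)$ of
the $2^n$ strategy profiles. How much of the game must be inspected in order to
find one? If expected payoffs at mixed profiles are available, polynomially many
evaluations suffice (Papadimitriou and Roughgarden 2008, Jiang and Leyton-Brown
2015). We consider the model in which only \emph{pure} profiles may be queried.
Here regret-based procedures (e.g., Hart and Mas-Colell 2000) give randomized
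algorithms that find an $\eps$-equilibrium with $\mathrm{poly}(n)/\eps^2$ queries.
For fixed $\eps$, logarithmically many queries are enough (Goldberg and Roth 2016).

Hart and Nisan (2018) showed that such algorithms can give up neither their
randomness nor their error. Their arguments yield lower bounds of about $2^{n/8}$
for deterministic algorithms with a small constant error, and of about $2^{n/3}$ for
randomized algorithms with no error. Babichenko and Barman (2015) obtained
$2^n/(n^2+1)$ for algorithms that are both deterministic and exact, with
unrestricted payoffs. See Babichenko (2019) for a survey.

The randomized bound of Hart and Nisan has two restrictions. It uses payoffs of
$\Omega(n)$ bits, and it charges a bounded-error algorithm for the size of the
support of its output. They asked whether these restrictions can be removed (their
Open Problems 3 and 2, respectively). We remove both, and we determine the
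exponents in both of their theorems.

Payoffs lie in $[0,1]$, and a game is \emph{win-lose} if they lie in $\{0,1\}$.
We write $\eps$-CE for $\eps$-correlated equilibrium. A randomized algorithm must
succeed with probability at least $1/2$ on every game. Only queries are counted,
and the output may be any distribution. Our results are the following.

\thm{A}{For all $n$ and $0\le\eps<1/2$, the \textbf{deterministic} query
complexity of finding an $\eps$-CE is at least $2^{(1-2\eps)n}/(16n)$ and at most
$4n\cdot2^{(1-2\eps)n}$. The lower bound holds for win-lose games.}

\thm{B}{A randomized algorithm that finds an \textbf{exact} CE needs
$\Omega(2^n/\sqrt n)$ queries, already for payoffs of $n+O(\log n)$ bits. For
payoffs of $b$ bits, a deterministic algorithm finds an exact CE with
$O\big(2^n\sqrt{\log(nb)/n}\,\big)$ queries.}

\thm{C}{A randomized algorithm that finds an exact CE in every
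\textbf{win-lose} game needs $2^{n-O(\log^2 n)}$ queries. The same holds for an
$\eps_n$-CE, for some $\eps_n=2^{-(1+o(1))n}$.}

\thm{D}{For all large $n$ and small $\eps>0$, the \textbf{randomized} query
complexity of finding an $\eps$-CE is
\[
\Omega\Big(\min\Big\{\frac{2^n}{\sqrt n},\ \frac{1}{\eps\log^{11}(1/\eps)}\Big\}\Big)
\qquad\text{and}\qquad
O\Big(\min\Big\{2^n,\ \frac{n^2\log(1/\eps)}{\eps}\Big\}\Big).
\]}

The table compares these bounds with the earlier ones, ignoring factors polynomial
in $n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l||c|c||}
\hline\hline
 & \textbf{Earlier} & \textbf{This paper}\\ \hline\hline
Deterministic, approximate & $\ge 2^{n/8}$ (small $\eps$) & $2^{(1-2\eps)n}$\\ \hline
Randomized, approximate & $\le 1/\eps^2$ & $\min\{2^n,1/\eps\}$\\ \hline
Randomized, exact & $\ge 2^{n/3}$ & $2^n$\\ \hline
Randomized, exact, win-lose & open & $\ge 2^{n-O(\log^2 n)}$\\ \hline\hline
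\end{tabular}
\]

\medskip\noindent\textbf{Remark: The threshold $1/2$.} The uniform distribution on
two antipodal profiles is a $1/2$-CE of every game, so Theorem A covers the whole
nontrivial range. It also shows that the constant $1/2$ in the statement of Hart
and Nisan's deterministic bound has to be lowered. The sum in their reduction
contains $2n$ regrets, and so their argument applies to $\eps<1/4$.

\section{Extensions and Open Problems}

\noindent\textbf{(a) Success probability.}
We prove the randomized lower bounds for every constant success probability
$\gamma>0$. By Markov's inequality they also apply to the expected number of
queries. For bi-strategy games correlated and coarse correlated equilibria
coincide, so the results hold for both notions.

\medskip\noindent\textbf{(b) Approximation in win-lose games.}
Apply Theorem C to the largest $n'\le n$ with $\eps_{n'}\ge\eps$, and give the other
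players zero payoffs. This yields a randomized lower bound of
$\min\{2^n,1/\eps\}^{1-o(1)}$ for win-lose games, as the minimum tends to infinity.
Thus small payoffs change neither exponent in Theorem D.

\medskip\noindent\textbf{(c) The remaining gaps.}
Theorem B shows that an exact equilibrium can be found without looking at most of
the game. When $b$ is polynomial in $n$ its upper bound exceeds its lower bound by
a factor of $O(\sqrt{\log n})$. The gap between Theorem C and this upper bound is
$n^{O(\log n)}$. We have not closed either gap.

\medskip\textbf{Open Problem 1.} Do $O(2^n/\sqrt n)$ queries suffice for an exact CE?

\medskip\textbf{Open Problem 2.} Do win-lose games require
$2^n/\mathrm{poly}(n)$ randomized queries?

\section{Model and Preliminaries}

Logarithms are to base $2$, and $\one_t$ is the indicator function of the point $t$.

\subsection{Games and Flows}

\begin{itemize}
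\item \textbf{Games:} A game is given by $u_1,\dots,u_n:\{0,1\}^n\to[0,1]$. The
payoffs have $b$ bits if they are multiples of $2^{-b}$. The profile $v^{(i)}$ is $v$
with bit $i$ flipped. A query at $v$ returns $u_1(v),\dots,u_n(v)$.

\item \textbf{Flows:} A \emph{flow} $g$ on a cube assigns numbers $g_i(v)$ with
$g_i(v^{(i)})=-g_i(v)$. Its \emph{divergence} is $\dv g(v)=\sum_ig_i(v)$. The
\emph{upward value} of an edge in direction $i$ is $g_i(v)$ at its endpoint with
$v_i=0$. Every game has the flow $g_i(v)=u_i(v^{(i)})-u_i(v)$. Conversely, a flow with
$|g|\le1$ is the flow of the game $u_i(v)=\max\{0,-g_i(v)\}$. In that game the payoffs
at $v$ depend only on the edges at $v$, and the game is win-lose if $g$ is integral.

\item \textbf{Equilibria:} For a distribution $x$ on profiles and $a\in\{0,1\}$, let
$r_{i,a}(x)=\sum_{v:v_i=a}x(v)g_i(v)$. This is the regret of player $i$ for not always
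playing $1-a$. Then $x$ is an \emph{$\eps$-CE} if all $r_{i,a}(x)\le\eps$.

\item \textbf{Weights:} Given weights $\lambda_{i,a}\ge0$, put
$\Lambda(v)=\sum_i\lambda_{i,v_i}g_i(v)$. Every $\eps$-CE satisfies
\begin{equation}\label{eq:dual}
\sum_vx(v)\Lambda(v)=\sum_{i,a}\lambda_{i,a}r_{i,a}(x)\le\eps\|\lambda\|_1 .
\end{equation}
\end{itemize}

Hart and Nisan, and Babichenko and Barman, use (\ref{eq:dual}) with all weights equal
to $1$, in which case $\Lambda=\dv g$. We need unequal weights in Sections
\ref{s:winlose} and \ref{s:upper}.

\subsection{The Hypercube}

For $S\subseteq\{0,1\}^K$ let $e(S)$ be the number of edges inside $S$, and let $N(S)$ be
the set of vertices outside $S$ that have a neighbor in $S$. We use two classical
facts. The first is the edge-isoperimetric inequality (Hart 1976):
\begin{equation}\label{eq:edge}
e(S)\le\tfrac12|S|\log|S| .
\end{equation}
The second is a standard consequence of the vertex-isoperimetric theorem of Harper
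(1966). There is an absolute constant $c_0\in(0,1]$ such that
\begin{equation}\label{eq:vertex}
|N(S)|\ge c_0|S|/\sqrt K\qquad\text{whenever }|S|\le\tfrac34\,2^K .
\end{equation}

\begin{lemma}\label{l:route}
Let $a$ be an integer function on a cube, with sum zero and $|a|\le B$ for an integer
$B$. Then $a$ is the divergence of an integral flow whose values are at most $B$ in
absolute value.
\end{lemma}

\begin{proof}
By (\ref{eq:edge}), at least $\min\{|S|,|S^c|\}$ edges leave any set $S$. Also
$|\sum_{v\in S}a(v)|\le B\min\{|S|,|S^c|\}$. Apply the max-flow min-cut theorem.
\end{proof}

\subsection{Outputs with Large Support}

An algorithm might spread its output over profiles that it has never queried. Like
Hart and Nisan, we rule this out by changing unqueried payoffs. Making the changes at
random, and for additional players, lets the argument tolerate errors.

\begin{lemma}\label{l:audit}
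For every $\gamma\in(0,1]$ there are constants $k_0$ and $C_0$ such that the following
holds for all $\eps\ge0$. Suppose that an algorithm with $T\ge1$ queries finds an
$\eps$-CE of every $(n+k_0)$-player game with probability at least $\gamma$. Then there is
an algorithm for $n$-player games, with $T$ queries, that with probability at least
$\gamma/2$ outputs an $\eps$-CE in which at most $C_0T$ profiles have probability greater
than $C_0\eps$. The same is true within win-lose games, and within $b$-bit games.
\end{lemma}

\begin{proof}
Choose $k_0$ with $2^{-k_0}\le\gamma/8$, and then $C_0\ge2^{k_0}$ with
$\exp(-\gamma C_0/2^{k_0+3})\le\gamma/8$. Given a game $G$, add $k_0$ \emph{auditors}, who
have zero payoffs and do not affect the other players. Run the algorithm, obtain a
distribution $x$, and output its marginal on the original players.

For the analysis, choose $\beta\in\{0,1\}^{k_0}$ uniformly, and a set $R\subseteq\{0,1\}^n$
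that contains each profile independently with probability $\gamma/(8T)$. Let $G'$ be the
game in which auditor $j$ gets $1$ if the original players play in $R$ and his own
strategy differs from $\beta_j$, and gets $0$ otherwise. The run above coincides with the
run on $G'$ unless it queries a profile over $R$, which has probability at most
$\gamma/8$. So with probability at least $7\gamma/8$, the distribution $x$ is an $\eps$-CE of
$G'$, and then its marginal is an $\eps$-CE of $G$. Note that $x$ is independent of
$(R,\beta)$.

Fix an $x$ whose marginal exceeds $C_0\eps$ at more than $C_0T$ profiles. Then there is a
profile $a$ of the auditors such that $x(v,a)>\eps$ for at least $C_0T/2^{k_0}$ profiles
$v$. Except with probability $\gamma/4$, the set $R$ contains one of these $v$ and
$a_j=\beta_j$ for some $j$. In that case auditor $j$ has regret greater than $\eps$ in $G'$.
The new algorithm therefore succeeds with probability at least $7\gamma/8-\gamma/4$.
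\end{proof}

\section{Deterministic Algorithms for Approximate Equilibria}

In this section we prove Theorem A.

\subsection{The Algorithm}

Let $k=\lfloor2\eps n\rfloor$ and arrange the players on a circle. For each of the $n$ arcs
of $k$ players and each $a\in\{0,1\}$, freeze the players of the arc at $a$. Query the
$2^{n-k}$ remaining profiles, and compute a CE of the game among the other players.
Output the average of these $2n$ distributions.

One of these distributions contributes positively to $r_{i,a}$ only if it freezes $i$
at $a$, which happens in $k$ of the $2n$ cases. Hence $r_{i,a}\le k/(2n)\le\eps$. The number
of queries is $2n\cdot2^{n-k}\le4n\cdot2^{(1-2\eps)n}$.

\subsection{The Adversary}

The adversary orients the edges of the cube, which defines a flow with values $\pm1$. Let
$d$ be the largest integer with $2d<(1-2\eps)n$. Some query is necessary, because every
distribution gives probability at least $1/2$ to one strategy of player $1$. It thus
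suffices to defeat every algorithm with $T\ge1$ queries and $B:=dT\le2^{2d-3}$, where
$d\ge1$. Indeed $2^{2d-3}/d\ge2^{(1-2\eps)n}/(16n)$, and for $d=0$ the claimed bound is
below $1$.

As in Hart and Nisan, the adversary commits to more vertices than were queried. We use
a different closure, which looks at small sets instead of single vertices, in the
spirit of Alekhnovich and Razborov (2003). Call $C$ \emph{closed} if
\[
e(C\cup A)-e(C)\le d|A|\qquad\text{for every $A$ disjoint from $C$ with }|A|\le B .
\]
The empty set is closed by (\ref{eq:edge}).

\begin{lemma}\label{l:adv}
The adversary can maintain a closed set $C$ that contains the queries, and an
orientation of the edges that meet $C$, so that every vertex of the cube has at most
$d$ incoming oriented edges.
\end{lemma}

\begin{proof}
Edges from $C$ to its complement always point away from $C$. When a vertex outside $C$
is queried, add it to $C$. Then, as long as some set $A$ violates closedness, add $A$.

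The quantity $d|C|-e(C)$ grows by at most $d$ with each query and decreases with each
other addition, so it never exceeds $B$. We claim that $|C|\le B$ throughout. If this
holds before an addition, then after it $|C|\le2B\le2^{2d-2}$. By (\ref{eq:edge}),
$e(C)\le(d-1)|C|$, and so $|C|\le d|C|-e(C)\le B$.

Let $C$ and $C'$ be the closed sets before and after a query. We must assign each edge
that lies inside $C'$ but not inside $C$ to an endpoint in $C'\setminus C$, its head, with at
most $d$ edges per vertex. Take any set of these edges, and let $A$ be the set of their
endpoints in $C'\setminus C$. Since $|A|\le B$, there are at most $e(C\cup A)-e(C)\le d|A|$
edges in the set. By Hall's theorem the assignment exists, and it agrees with the
earlier orientation of the edges leaving $C$. Finally, a vertex outside $C'$ has at
most $d$ neighbors in $C'$, because $C'$ is closed.
\end{proof}

Let $x$ be the output. Put $s_i(v)=-1$ if the edge at $v$ in direction $i$ has been
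oriented into $v$, and $s_i(v)=1$ otherwise. Then
$\sum_vx(v)\sum_is_i(v)\ge n-2d>2\eps n$. Hence $\sum_{v:v_i=a}x(v)s_i(v)>\eps$ for some
$i$ and $a$. Orient all the remaining edges in direction $i$ from $a$ to $1-a$, and the
other remaining edges arbitrarily. The resulting win-lose game is consistent with the
answers, and $r_{i,a}(x)>\eps$. This proves Theorem A.

\section{Randomized Algorithms for Exact Equilibria}\label{s:random}

We now prove the lower bounds in Theorems B and D.

\subsection{The Hidden Sink Problem}

Partition the coordinates of $\{0,1\}^m$ into nonempty groups $H_0,\dots,H_L$ of sizes
$K_0,\dots,K_L$, and write $w=(w^0,\dots,w^L)$. Theorems B and D use only the case $L=0$.
The general case is needed for Theorem C.

Call $w$ an \emph{$\ell$-hub} if $w^0,\dots,w^{\ell-1}$ are all zero. In particular every
vertex is a $0$-hub. Put $M_\ell=m^{9(L+1-\ell)}$ for $0\le\ell\le L+1$, and $M=2M_0$. An
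integral flow $\psi$ is \emph{admissible} if $|\psi|\le M$ and, for each $\ell$, an edge with
direction in $H_\ell$ has a negative upward value only if it joins two $\ell$-hubs.

\medskip\noindent\textbf{The ``Hidden Sink'' (HS) problem:}
\begin{itemize}
\item \textbf{Input:} An integral flow $\psi$ on $\{0,1\}^m$ with $\dv\psi=\one_0-\one_t$.
\item \textbf{Queries:} A query at $w$ returns $\psi_1(w),\dots,\psi_m(w)$.
\item \textbf{Goal:} Query the sink $t$.
\end{itemize}

\begin{lemma}\label{l:hs}
For all large $m$ and every partition there is a distribution over inputs such that
$\psi$ is admissible with probability at least $1-2^{-m}$, and every algorithm with $T\ge1$
queries finds $t$ with probability $O(m^{2L+1/2}\,T/2^m)$. The implied constant is
absolute.
\end{lemma}

We hide the flow under a random circulation. Moving the sink along a short unqueried
path then changes no answer, and hardly changes the probability of the input. So the
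sink remains almost uniform on the well-connected part of the unqueried cube.

\subsection{A Random Flow}

On a cube of dimension $K\le m$, the \emph{canonical path} from $v$ to $0$ clears the bits of
$v$ from left to right. For an integer function $a$ with sum zero, let $\rho(a)$ be the flow
that sends $a(v)$ units along the canonical path of each $v$. Then $\rho$ is linear,
$\dv\rho(a)=a$, and $|\rho(a)|\le\|a\|_1$.

A \emph{square} is the unit flow around a two-dimensional face, with a fixed orientation.
The canonical paths of two adjacent vertices run in parallel and then merge. Together
with the edge between the two vertices, they bound at most $m$ faces. By linearity, for
every integral flow $\Delta$,
\begin{equation}\label{eq:fill}
\Delta-\rho(\dv\Delta)=\sum_{\text{squares }Q}z_Q\,Q
\qquad\text{for some integers $z_Q$ with }\sum_Q|z_Q|\le m\|\Delta\|_1 ,
\end{equation}
where $\|\Delta\|_1$ is the sum of the absolute values over the edges.

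An \emph{$\ell$-block} is a subcube obtained by fixing $w^{\ell+1},\dots,w^L$. The
$(-1)$-blocks are single vertices. The $(\ell-1)$-blocks inside an $\ell$-block form a cube
of dimension $K_\ell$, whose edges we call \emph{$\ell$-links}. An $\ell$-link $e$ between
$u$ and $u'$ stands for the parallel edges $e_y$ with endpoints $(y,u)$ and $(y,u')$, one
for each $y=(w^0,\dots,w^{\ell-1})$. A $0$-link is just an edge.

Choose the sink $t$, and a \emph{location} $y(e)$ for every link, uniformly and
independently. Each link will also receive an upward value $f(e)$. An $\ell$-link
contributes the upward value $f(e)+M_\ell$ to the edge $e_{y(e)}$, and $-M_\ell$ to the edge
$e_0$. The flow $\psi$ is the sum of all the contributions.

The values $f$ are chosen for $\ell=L,L-1,\dots,0$ in turn. At stage $\ell$, the
\emph{residual demand} is $\one_0-\one_t$ minus the divergence of the contributions of the
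higher levels. Inductively it sums to zero on each $\ell$-block. In each $\ell$-block,
summing it over the $(\ell-1)$-blocks gives a function $a$ on the cube of $\ell$-links. On
this cube set
\[
f=\rho(a)+\sum_{\text{squares }Q}\xi_Q\,Q ,
\]
where the \emph{masks} $\xi_Q$ are independent integers with
\[
\Pr[\xi_Q=z]\ \propto\ e^{-|z|/S_\ell},\qquad S_\ell=m^5M_{\ell+1}.
\]
Since $\dv f=a$, the next residual demand sums to zero on each $(\ell-1)$-block. After stage
$0$ we have $\dv\psi=\one_0-\one_t$.

Each mask satisfies $|\xi_Q|\le m^2S_\ell$ except with probability $2e^{-m^2}$. So all of
them do, except with probability $2^{-m}$. In that case $|f(e)|\le M_\ell$ for all
$\ell$-links, by downward induction. Indeed, at most $m$ links of higher levels touch an
$\ell$-block, so $\|a\|_1\le2+3mM_{\ell+1}$, and
\[
|f(e)|\le2+3mM_{\ell+1}+m^3S_\ell\le M_\ell .
\]
Then $f(e)+M_\ell\ge0$ for every link, and $\psi$ is admissible.

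\subsection{Cores}

The next lemma is a form of the familiar expander pruning (cf.\ Saranurak and Wang 2019).

\begin{lemma}\label{l:core}
As a set $Y\subseteq\{0,1\}^K$ of marked vertices grows, one can maintain online a
shrinking \emph{core} of unmarked vertices, initially the whole cube, with two properties.
At most $O(\sqrt K\,|Y|)$ vertices lie outside the core. Any two vertices of the core are
joined within the core by a path of length $O(K^{3/2})$.
\end{lemma}

\begin{proof}
Let $h=c_0/\sqrt K$. Remove the marked vertices from the core $G$. Then, as long as some
$S\subseteq G$ has $|S|\le|G|/2$ and $|N(S)\cap G|<h|S|/2$, delete $S$. When this stops, the
balls in $G$ grow by a factor $1+h/2$ per step until they contain more than half of $G$.
This gives the second property.

Let $R$ be the union of all the deleted sets $S$. A vertex of $N(R)$ is either marked, or
was in the core when an adjacent set $S$ was deleted. Hence $|N(R)|\le|Y|+h|R|/2$. If
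$|Y|>h2^K/8$ the first property is trivial. Otherwise we claim that
$|R|\le2|Y|/h\le2^K/4$ throughout. If this holds before a deletion, then after it
$|R|\le\frac34 2^K$. Now (\ref{eq:vertex}) gives $h|R|\le|Y|+h|R|/2$, as claimed.
\end{proof}

Fix a deterministic algorithm that makes exactly $T$ queries. For the analysis we define
sets $X_{-1}\subseteq X_0\subseteq\dots\subseteq X_L$ of vertices, which grow with time.
The set $X_{-1}$ consists of the queried vertices. Given $X_{\ell-1}$, mark an
$(\ell-1)$-block $u$ if $(y(e),u)\in X_{\ell-1}$ for some $\ell$-link $e$ at $u$. Apply Lemma
\ref{l:core} in each cube of $\ell$-links. Let $X_\ell$ consist of $X_{\ell-1}$ and all the
$(\ell-1)$-blocks outside the cores. Note that $X_\ell$ depends only on the sequence of
queries and on the locations of the links of levels at most $\ell$.

\begin{lemma}\label{l:walk}
Any two vertices that lie in the same $\ell$-block and outside $X_\ell$ are joined by a walk
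through unqueried vertices. The walk uses only edges $e_{y(e)}$ of links of levels
$i\le\ell$, and at most $m^{2(\ell-i+1)}$ of level $i$.
\end{lemma}

\begin{proof}
Induct on $\ell$, the case $\ell=-1$ being trivial. Join the $(\ell-1)$-blocks of the two
vertices by a path of fewer than $m^2$ links in the core. The blocks on the path are
unmarked, so the corresponding edges $e_{y(e)}$ have their endpoints outside
$X_{\ell-1}$. Fill the at most $m^2$ gaps using the induction hypothesis.
\end{proof}

\subsection{Moving a Link}

\begin{lemma}\label{l:move}
Let $e$ be an $\ell$-link between $u$ and $u'$, where $\ell\ge1$. At the end of the run, call
$y$ \emph{exposed} if $(y,u)$ or $(y,u')$ is in $X_{\ell-1}$, and let $p$ be the fraction of
exposed $y$. Then
\[
\Pr[\,y(e)\text{ is exposed}\,]\le6\,\E p+2^{-m},
\qquad\text{and also}\qquad
\Pr[\,t\in X_L]\le6\,\E|X_L|/2^m .
\]
\end{lemma}

\begin{proof}
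Condition on $t$, on the locations of the other links, and on the masks of levels at least
$\ell$. These determine $f(e)$ and leave $y(e)$ uniform. At a cost of $2^{-m}$ in
probability, assume $|f(e)|\le M_\ell$.

Let $\pi$ be a transcript of the first $j$ queries and answers. It determines the set $A$ of
locations that are unexposed after $j$ queries. It also determines the next query, and
hence the set $A'\subseteq A$ of locations that are unexposed after $j+1$ queries. We claim
that
\begin{equation}\label{eq:ratio}
\Pr[\pi\mid y(e)=y']\ge\tfrac12\Pr[\pi\mid y(e)=y]\qquad\text{for all }y,y'\in A .
\end{equation}

Say that $e$ points upward from $u$ to $u'$, and take an input with $y(e)=y$ that produces
$\pi$. Move the amount $q=f(e)+M_\ell\le2M_\ell$ from $e_y$ to $e_{y'}$. Then send $q$ units
from $(y,u)$ to $(y',u)$, and $q$ units from $(y',u')$ to $(y,u')$, along walks given by
Lemma \ref{l:walk}. The new flow has the same divergence and the same values at all the
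queried vertices, so it also produces $\pi$.

The walks change the values of the $i$-links, for $i<\ell$, by a flow $\Delta_i$ with
$\|\Delta_i\|_1\le4M_\ell\,m^{2(\ell-i)}$. Since the total divergence is unchanged, the
functions $a$ of stage $i$ change by exactly $\dv\Delta_i$. By (\ref{eq:fill}), the new flow
is therefore the one that our construction produces when $y(e)=y'$ and the masks of level
$i$ are shifted by a vector of norm at most $m\|\Delta_i\|_1$. This shift does not depend on
the masks being shifted, so it is injective. It multiplies probabilities by at least
\[
\exp\Big(-\sum_{i<\ell}\frac{m\|\Delta_i\|_1}{S_i}\Big)
\ge\exp\Big(-\sum_{s\ge1}4m^{5-7s}\Big)\ge\frac12 .
\]
This proves (\ref{eq:ratio}).

It follows that $\Pr[y(e)\in A\setminus A'\mid\pi]\le2|A\setminus A'|/|A|$. Let $p_j$ be the
exposed fraction after $j$ queries, so that $p_0=0$ and $p_T=p$. When $p_j\le1/2$ the last
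bound is at most $4(p_{j+1}-p_j)$. Summing over $j$ and $\pi$,
\[
\Pr[\,y(e)\text{ is exposed}\,]\le\Pr[p>1/2]+4\,\E p\le6\,\E p .
\]

The bound for $t$ is proved in the same way, with $\ell=L+1$ and $q=1=M_{L+1}$. We condition
on all the locations, take for $A$ the complement of $X_L$, and move the sink from $t$ to
$t'$ by sending one unit along a single walk from $t$ to $t'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:hs}]
By averaging, it suffices to consider deterministic algorithms. Let
$\delta_\ell=\E|X_\ell|/2^m\ge2^{-m}$, taken at the end of the run. At level $0$ the marked
vertices are the queried ones, so $\delta_0=O(\sqrt m\,T/2^m)$ by Lemma \ref{l:core}.

Let $\ell\ge1$. The fraction $p$ of a link is at most the sum of the densities of
$X_{\ell-1}$ in its two blocks, and each block has at most $m$ links of level $\ell$. By Lemma
\ref{l:move}, the expected fraction of marked $(\ell-1)$-blocks is at most
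$m(12\delta_{\ell-1}+2^{-m})\le13m\,\delta_{\ell-1}$. By Lemma \ref{l:core},
$\delta_\ell=O(m^{3/2})\,\delta_{\ell-1}\le m^2\delta_{\ell-1}$. A queried sink lies in $X_L$,
which has probability at most $6\delta_L\le6m^{2L}\delta_0$.
\end{proof}

\subsection{From Sinks to Equilibria}

Let $k_0$ and $C_0$ be the constants of Lemma \ref{l:audit}.

\begin{lemma}\label{l:red}
Assign to every profile of $n$ players a \emph{position} in $\{0,1\}^m$. Suppose that every
admissible input $\psi$ defines an $n$-player game such that:
\begin{enumerate}
\item[(i)] the payoffs at a profile are determined by the HS answer at its position;
\item[(ii)] every $\eps$-CE gives probability greater than $C_0\eps$ to some profile with
position $t$.
\end{enumerate}
Then finding an $\eps$-CE for $n+k_0$ or more players, with probability $\gamma$, requires
$\Omega(2^m/m^{2L+1/2})$ queries. If the games are win-lose, or have $b$-bit payoffs, the
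bound holds within that class.
\end{lemma}

\begin{proof}
Surplus players can be given zero payoffs. Given an algorithm with $T$ queries, simulate the
algorithm of Lemma \ref{l:audit} using (i). Then query the positions of up to $C_0T$ profiles
that have probability greater than $C_0\eps$. By (ii), this finds $t$ with probability at
least $\gamma/2-2^{-m}$ using $O(T)$ queries. Apply Lemma \ref{l:hs}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems B and D]
Take $L=0$, so that $M=2m^9$. There are $m$ players, and each profile is its own position.
Let $Z\le6m^92^m$ be the least power of $2$ that is at least $2^m(M+1)$. Consider the game
with flow
\[
g=\big(2^m\psi+\rho(1-2^m\one_0)\big)/Z .
\]
Its payoffs have $m+O(\log m)$ bits, and $\dv g=(1-2^m\one_t)/Z$. By (\ref{eq:dual}) with
unit weights, an $\eps$-CE satisfies $1-2^mx(t)\le2m\eps Z$. If
$\eps\le2^{-m}/(24m^{10})$, this gives $x(t)\ge2^{-m-1}>C_0\eps$ for large $m$. Lemma
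\ref{l:red} now yields the bound $\Omega(2^m/\sqrt m)$. For Theorem B take $m=n-k_0$. For
Theorem D take the largest $m\le n-k_0$ with $24m^{10}2^m\le1/\eps$.
\end{proof}

\section{Win-Lose Games}\label{s:winlose}

In this section we prove Theorem C. The game just constructed has divergence exponentially
close to zero, yet positive, at all profiles but one. With integral flows and unit weights
this is impossible. We obtain the small positive amounts from the weights instead.

Give a player the weights $\lambda_{j,0}=1+\alpha$ and $\lambda_{j,1}=1-\alpha$. An edge of this
player with upward value $1$ then adds $\alpha$ to $\Lambda-\dv g$ at both of its endpoints. A
group of such players can supply small positive amounts across the cube of a larger group.
The players of the group can still help to hide the sink, provided that the hidden flow
crosses their coordinates only upward. This is the purpose of admissibility.

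\subsection{Small Numbers from Few Players}

Let $\chi(K)$ be the largest absolute value of an entry of $A^{-1}$, over all invertible
$K\times K$ matrices $A$ with entries in $\{0,1\}$. Extending a construction of H\aa stad
(1994), Alon and Vu (1997) proved that $\chi(K)=K^{(1/2+o(1))K}$.

\begin{lemma}\label{l:av}
As $N\to\infty$, there exist $K=o(\log N)$, a probability vector $\alpha\in\mathbb R^K$, and
vectors $d_1,\dots,d_N\in\{-1,0,1\}^K$ with two properties. First,
$\alpha\cdot d_s\ge N^{-1-o(1)}$ for all $s$. Second, every sum of consecutive vectors $d_s$
has entries at most $6K$ in absolute value.
\end{lemma}

\begin{proof}
Take the least $K$ with $\chi(K)\ge N$. Then $K=o(\log N)$ and $\chi(K)=N^{1+o(1)}$. Let $A$
attain $\chi(K)$, and let $c$ be a row of $A^{-1}$ that contains a largest entry. Let $a_i$ be
row $i$ of $A$, negated if $c_i<0$, and let $p_i=|c_i|/\|c\|_1$. Since $cA$ is a unit vector,
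the entries of $\sum_ip_ia_i$ are at most $1/N$ in absolute value.

The solution $\theta$ of the equations $\theta\cdot a_i=1$ has $\|\theta\|_1\le K^2\chi(K)$.
Negating coordinates in $\theta$ and in all the $a_i$, we may assume that $\theta\ge0$. Put
$\alpha=\theta/\|\theta\|_1$. Then $\alpha\cdot a_i\ge N^{-1-o(1)}$ for every $i$.

For $s=1,\dots,N$, let $d_s$ be some $a_i$ that has been used fewer than $sp_i$ times so far.
One exists, since only $s-1$ choices have been made. After $s$ steps each $a_i$ has been used
fewer than $sp_i+1$ times. So the vector of counts is within $2K$ of $sp$ in $\ell_1$ norm.
The entries of every prefix sum are therefore at most $2K+1\le3K$ in absolute value.
\end{proof}

\subsection{Players and Weights}

Let $n$ be large, and put $\kappa=\lceil\log^2n\rceil$, $P=2^{10\kappa}$, and $k=11\kappa$. The
$n$ players are of three kinds.

\begin{itemize}
\item \textbf{Groups $H_0,\dots,H_{L+1}$.} For $\ell\ge1$ the size of $H_\ell$ is
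$K_\ell=2^{L+1-\ell}\kappa$, where $L$ is the largest integer for which $K_1\le n/4$. The group
$H_0$ contains all the players not otherwise assigned. A profile $w=(w^0,\dots,w^{L+1})$ of
the groups is a \emph{node}, and its position is $(w^0,\dots,w^L)$. Hubs are defined as
before, now also for $\ell=L+1$.
\item \textbf{Slot players.} There are $k$ of them. A profile of these players is a
\emph{slot}.
\item \textbf{Service players.} There are $k+1$ of them. Until Section \ref{s:service} we
work only in the \emph{main layer}, where they all play $0$.
\end{itemize}

Positions have $m=n-23\kappa-1$ bits, and $L+1\le\log n$. For large $n$ we have
\[
K_1+K_2+1\le K_0,\qquad K_\ell\le8K_{\ell+1}\quad(0\le\ell\le L),\qquad P\ge nM+18n^2 .
\]

For $0\le\ell\le L$ apply Lemma \ref{l:av} with $N_\ell=2^{K_\ell}P\le2^{18K_{\ell+1}}$. Padding
with zeros, we may index the coordinates by $H_{\ell+1}$. We obtain a probability vector
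$(\alpha_j)_{j\in H_{\ell+1}}$ and vectors $d^\ell(w^\ell,s)$, indexed by
$w^\ell\in\{0,1\}^{K_\ell}$ and $1\le s\le P$. We index them so that the $P$ vectors with the
same $w^\ell$ are consecutive. Their inner products with $\alpha$ are at least
$\gamma_\ell=N_\ell^{-1-o(1)}$, where $\gamma_\ell\le1$. Put
\[
\eta_{L+1}=\tfrac12,\qquad\eta_\ell=\gamma_\ell\,\eta_{\ell+1}/2\quad(0\le\ell\le L),
\qquad\tau=\eta_0/2^{k+3}.
\]
Since $\sum_\ell\log N_\ell=n+O(\log^3n)$, we have $\tau=2^{-(1+o(1))n}$.

Both weights of a slot player, or of a player in $H_0$, equal $1$. A player $j\in H_\ell$ with
$\ell\ge1$ has $\lambda_{j,0}=1+\eta_\ell\alpha_j$ and $\lambda_{j,1}=1-\eta_\ell\alpha_j$. Apart
from the edges of the service players, $\Lambda(v)$ is thus the divergence at $v$ plus the
\emph{charge}
\[
\sum_{\ell\ge1}\ \sum_{j\in H_\ell}\eta_\ell\,\alpha_j\cdot
(\text{upward value of the edge at $v$ in direction $j$}).
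\]
All the edges will have values in $\{-1,0,1\}$. Edges that are not mentioned have value $0$.

\subsection{The Frame}

Put $P_\ell=P$ for $\ell\le L$, and $P_{L+1}=n$. Color the cube $\{0,1\}^{K_0}$ greedily with
$n^2+1$ colors, so that vertices at distance $1$ or $2$ get different colors. Let $\sigma$ be the
coloring. Reserve distinct slots for the following labels, of which there are at most
$n^4P\le2^k$:
\begin{itemize}
\item \emph{junction slots} $(\ell,s,c)$, for $0\le\ell\le L+1$, $1\le s\le P_\ell$, and a color $c$;
\item \emph{edge slots} $(j,s)$, for a player $j$ of one of the groups and $1\le s\le nP$;
\item $n$ \emph{sink slots}.
\end{itemize}

The profile with node $w$ and slot $(\ell,s,c)$ is an \emph{$\ell$-junction} if $w$ is an
$\ell$-hub and $c=\sigma(w^0)$. A \emph{sink profile} is a profile with position $t$ and a sink
slot. The \emph{target divergence} is $1$ at the $(L+1)$-junctions, $-1$ at the sink profiles,
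and $0$ elsewhere in the main layer.

The \emph{frame} does not depend on $\psi$. It consists of the following edges at each
$\ell$-junction, with node $w$ and slot $(\ell,s,c)$.
\begin{enumerate}
\item[(F1)] If $\ell\le L$, the edges with directions in $H_{\ell+1}$ have the upward values
$d^\ell(w^\ell,s)$.
\item[(F2)] If $\ell\ge1$, the edges with directions in $H_\ell$ have upward value $-1$.
\item[(F3)] Enough edges with directions in $H_0$ get values $\pm1$ to bring the divergence of
the junction to its target. At most $K_1+K_2+1\le K_0$ edges are needed.
\end{enumerate}
An edge in (F1) or (F2) joins two junctions, and both prescribe the same value for it. By the
choice of $\sigma$, an edge in (F3) ends at a profile that is not a junction and that meets no
other edge of the frame.

The charge at a $0$-junction is at least $\eta_1\gamma_0=2\eta_0$. At an $\ell$-junction with
$1\le\ell\le L$ it is at least $\eta_{\ell+1}\gamma_\ell-\eta_\ell>0$. At an $(L+1)$-junction it
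is $-1/2$, and there the divergence is $1$.

Summing the frame over the slots gives a flow $\Phi$ on the cube of nodes. Let $J$ be the part of
$\Phi$ that comes from (F1).

\begin{lemma}\label{l:corr}
There is an integral flow $\varphi$ on the nodes, independent of $\psi$, with
$\dv(J+\varphi)=0$. In the directions of $H_\ell$ it is nonzero only between $\ell$-hubs. Its
values are at most $18n^2$ in absolute value, and at most $n$ in the directions of $H_{L+1}$.
\end{lemma}

\begin{proof}
Consider the part of $J$ that comes from the $\ell$-junctions. At an $\ell$-hub $w$, its upward
values in the directions of $H_{\ell+1}$ are $\sum_sd^\ell(w^\ell,s)$. At every
$(\ell+1)$-hub, add the upward values $-\sum_{z,s}d^\ell(z,s)$ in these directions. By Lemma
\ref{l:av}, the entries of both vectors are at most $6K_{\ell+1}$ in absolute value.

The resulting divergence is supported on the $\ell$-hubs and is at most $12n^2$ in absolute
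value. It sums to zero when $w^\ell$ varies and the other coordinates are fixed. Lemma
\ref{l:route} cancels it by a flow between $\ell$-hubs in the directions of $H_\ell$. Let
$\varphi$ be the sum of all the added flows, over $0\le\ell\le L$. In the directions of
$H_{L+1}$ it is at most $6\kappa\le n$ in absolute value.
\end{proof}

\subsection{Inserting the Hidden Flow}

Let $\psi$ be admissible. Regard it as a flow on the nodes, by repeating it for every value of
$w^{L+1}$. Put
\[
V=n\psi+J+\varphi-\Phi .
\]

We claim that $V$ has nonnegative upward values in the directions of $H_\ell$, for every
$\ell\ge1$. Away from the $\ell$-hubs, $V=n\psi$ in these directions, and the claim follows from
admissibility. Between $\ell$-hubs, $J-\Phi$ has upward value $P_\ell$ by (F2), and
$|n\psi+\varphi|\le P_\ell$. This proves the claim. Moreover $|V|\le nP$ in all directions,
because (F3) contributes at most $2(L+2)P$ to an edge.

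Realize an edge of $V$ with direction $j$ and upward value $z$ by $|z|$ parallel edges in the
slots $(j,1),\dots,(j,|z|)$, each with upward value $\operatorname{sign}(z)$. These edges do not
meet the frame. By the claim, they create only nonnegative charges.

Fix a node $w$. In each of its slots the divergence now differs from the target by at most $1$.
The divergences sum to $\dv(\Phi+V)(w)=n\dv\psi(w)$, and so do the targets. By Lemma
\ref{l:route}, we can give the edges of the slot players at $w$ values in $\{-1,0,1\}$ so that
all the targets are met. We do so by a fixed rule. All the edges at $w$ are then determined by
$w$ and by the HS answer at its position, since that answer also reveals whether the position
is $t$.

At this point, in the main layer, $\Lambda=-1$ at the sink profiles, $\Lambda\ge2\eta_0$ at the
$0$-junctions, and $\Lambda\ge0$ elsewhere.

\subsection{Making All Profiles Positive}\label{s:service}

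Every node has a $0$-junction. We use the service players to distribute its surplus among all the
profiles with that node. There are $k$ \emph{carriers} and one \emph{drain}. Carrier $i$ has
weight $2^i\tau$ for strategy $0$ and weight $1$ for strategy $1$. The drain has weight $\tau$ for
strategy $0$ and weight $1/2$ for strategy $1$. Note that
$\sum_{i=1}^k2^i\tau+\tau\le\eta_0/4\le1/4$.

Fix a node, and relabel the strategies of the slot players so that a fixed $0$-junction of this
node has slot $0$. Write a profile as $(s,c,a)$, where $s$ is the slot, $c\in\{0,1\}^k$ is the
profile of the carriers, and $a$ is the strategy of the drain. Let $e_i$ be the $i$th unit
vector. Add the following directed edges, each carrying one unit.
\begin{enumerate}
\item[(S1)] For each slot $s\ne0$, with its first $1$ in coordinate $i$, add the path
\[
(s,0,0)\to(s,e_i,0)\to(s^{(i)},e_i,0)\to(s^{(i)},0,0).
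\]
\item[(S2)] Where $a=1$, direct every edge of a carrier from his strategy $1$ to his strategy $0$.
\item[(S3)] Direct the edge of the drain from $a=0$ to $a=1$ if $c\ne0$, and from $a=1$ to $a=0$
if $c=0$.
\end{enumerate}
These edges are distinct from one another and from the earlier ones. We compute their
contribution to $\Lambda$.
\begin{itemize}
\item At $(s,c,1)$ with $c\ne0$ it is at least $1-\frac14-\frac12=\frac14$. At $(s,0,1)$ it is at
least $\frac12-\frac14=\frac14$.
\item At $(s,c,0)$ with $c\ne0$ it is $\tau$, because a path (S1) enters and leaves such a profile
with weight $1$.
\item At $(s,0,0)$, where $s$ has its first $1$ in coordinate $i$, it is
$2^i\tau-\sum_{i'<i}2^{i'}\tau-\tau=\tau$.
\item At $(0,0,0)$ it is at least $-\eta_0/4$, which is added to a surplus of at least $2\eta_0$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
The flow that we have built defines a win-lose game, which satisfies condition (i) of Lemma
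\ref{l:red}. We have $\Lambda\ge\tau$ everywhere, except at the $n2^\kappa$ sink profiles, where
$\Lambda=\tau-1$. Also $\|\lambda\|_1\le2n$.

Let $\eps=\tau/(n^22^\kappa)=2^{-(1+o(1))n}$. By (\ref{eq:dual}), an $\eps$-CE gives the sink
profiles a total probability of at least $\tau-2n\eps\ge\tau/2$. One of them has probability at
least $n\eps/2>C_0\eps$, which is condition (ii). Lemma \ref{l:red} gives the lower bound
$\Omega(2^m/m^{2L+1/2})=2^{n-O(\log^2n)}$ for $n+k_0$ players. An exact CE is an $\eps$-CE, so the
bound applies to it as well.
\end{proof}

\section{The Upper Bounds}\label{s:upper}

It remains to prove the upper bounds in Theorems B and D. We follow the scheme of Papadimitriou
and Roughgarden (2008), in the pure-profile form of Jiang and Leyton-Brown (2015). What has to be
supplied is a way to find the required profiles with few queries.

\subsection{Cutting Planes}

Let $\mathcal S$ be the simplex of weight vectors with $\|\lambda\|_1=1$. We write
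$\Lambda_\lambda$ to show the dependence on $\lambda\in\mathcal S$, and note that
$|\Lambda_\lambda|\le1$.

\begin{lemma}\label{l:cut}
Let $0<\eps\le1$. Suppose that for every $\lambda$ in the interior of $\mathcal S$ we can find a
profile $v$, together with its values $g_i(v)$, such that $\Lambda_\lambda(v)\le\eps/2$. Then
$O(n\log(4/\eps))$ calls to this procedure produce a set of profiles that supports an $\eps$-CE.
\end{lemma}

\begin{proof}
Start with the polytope $\mathcal S$. In round $j$, call the procedure at the centroid $\lambda^j$
of the current polytope, obtaining $v^j$. Stop if $v^1,\dots,v^j$ support an $\eps$-CE. Otherwise
keep only those $\lambda$ with $\Lambda_\lambda(v^j)\ge\Lambda_{\lambda^j}(v^j)$.

If we have not stopped in round $j$, the minimax theorem gives $\lambda^*\in\mathcal S$ with
$\Lambda_{\lambda^*}(v^i)>\eps$ for all $i\le j$. Every $\lambda$ in
$(1-\eps/4)\lambda^*+(\eps/4)\mathcal S$ then has $\Lambda_\lambda(v^i)>\eps/2$ for all $i\le j$.
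So this set survives all the cuts, and its relative volume is $(\eps/4)^{2n-1}$. On the other
hand, a half-space whose boundary passes through the centroid of a convex body contains at most a
fraction $1-1/e$ of its volume (Gr\"unbaum 1960). Hence $j=O(n\log(4/\eps))$.
\end{proof}

As in the existence proof of Hart and Schmeidler (1989), consider the product distribution
$\mu(v)\propto\prod_i\lambda_{i,1-v_i}$. The quantity $\mu(v)\lambda_{i,v_i}$ is the same at the two
ends of an edge in direction $i$. So $\mu\Lambda_\lambda$ is the divergence of the flow
$\mu(v)\lambda_{i,v_i}g_i(v)$. In particular, $\sum_v\mu(v)\Lambda_\lambda(v)=0$.

\medskip
\begin{proof}[Proof of the upper bound in Theorem D]
Under $\mu$, the variable $1+\Lambda_\lambda$ is nonnegative and has mean $1$. By Markov's
inequality, a sample from $\mu$ satisfies $\Lambda_\lambda\le\eps/2$ with probability at least
$\eps/3$. Testing a sample takes $n+1$ queries. By Lemma \ref{l:cut}, the expected total number of
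queries is $O(n^2\log(1/\eps)/\eps)$. Stopping at twice this bound leaves a success probability of
at least $1/2$. The bound $2^n$ is trivial.
\end{proof}

\subsection{A Partition with Small Boundary}

For exact equilibria we query a separator, as Llewellyn, Tovey, and Trick (1989) do for local
search. The separator must serve many weight vectors, so it has to cut the cube into many pieces.
We use the ball carving of C\u alinescu, Karloff, and Rabani (2005). In a partition of the cube, a
\emph{boundary vertex} is one that has a neighbor in another cell.

\begin{lemma}\label{l:part}
If $1\le\log Z\le n/100$, then $\{0,1\}^n$ has a partition into cells of size at most $2^n/Z$ with
$O\big(2^n\sqrt{(\log Z)/n}\,\big)$ boundary vertices.
\end{lemma}

\begin{proof}
Let $s=\sqrt{n\log Z}$ and $r=\lfloor n/2-s\rfloor$. By Hoeffding's inequality, a Hamming ball of
radius $r$ has at most $2^n/Z$ vertices. Order all the vertices at random, and assign each $v$ to
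the first vertex within distance $r$ of it.

Suppose that the first vertex within distance $r+1$ of $v$ is in fact within distance $r-1$. Then
$v$ and all its neighbors are assigned to that vertex. So $v$ is a boundary vertex with probability
at most $\big(\binom nr+\binom n{r+1}\big)/\sum_{i\le r+1}\binom ni$.

Let $q=\lfloor n/s\rfloor\le s$. For $r+1-q<i\le r+1$ we have
$\binom n{i-1}/\binom ni=i/(n-i+1)\ge e^{-O(s/n)}$. Hence $q$ terms of the denominator are
$\Omega\big(\binom n{r+1}\big)$, and the probability is $O(s/n)$. Some order does at least as well
as the average.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem B]
For a set $S$ of profiles, consider the minimum of $\max_{i,a}r_{i,a}(x)$ over the distributions
$x$ on $S$. This is the value of a linear program with $2n+1$ constraints, besides $x\ge0$, whose
coefficients are multiples of $2^{-b}$ in $[-1,1]$. By Cramer's rule, if the value is positive then
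it exceeds some $\eps=2^{-O(n(b+\log n))}$ that depends only on $n$ and $b$. With this $\eps$, the
set produced by Lemma \ref{l:cut} supports an exact CE. The number of calls is at most some
$I=O(n^2(b+\log n))$.

Put $Z=nI$, so that $\log Z=O(\log(nb))$. If $\log Z>n/100$, querying the whole game meets the
claimed bound. Otherwise take the partition of Lemma \ref{l:part} and query all its boundary
vertices.

Given $\lambda$, the sum of $\mu\Lambda_\lambda$ over a cell depends only on the edges that leave the
cell, and so it is known. These sums add up to zero, so some nonempty cell has a nonpositive sum.
Query that cell. We now know $g$ at all its vertices, and one of them has $\Lambda_\lambda\le0$. The
$I$ calls together cost at most $I\cdot2^n/Z=2^n/n$ queries, which is dominated by the cost of the
boundary.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin 1.8em\itemindent -1.8em\itemsep 0pt}
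\item Alekhnovich, M. and A. Razborov (2003), ``Lower Bounds for Polynomial Calculus: Non-Binomial
Case,'' \emph{Proceedings of the Steklov Institute of Mathematics} 242.
\item Alon, N. and V. H. Vu (1997), ``Anti-Hadamard Matrices, Coin Weighing, Threshold Gates, and
Indecomposable Hypergraphs,'' \emph{Journal of Combinatorial Theory A} 79.
\item Aumann, R. J. (1974), ``Subjectivity and Correlation in Randomized Strategies,''
\emph{Journal of Mathematical Economics} 1.
\item Babichenko, Y. (2019), ``Informational Bounds on Equilibria (a Survey),'' \emph{ACM SIGecom
Exchanges} 17(2).
\item Babichenko, Y. and S. Barman (2015), ``Query Complexity of Correlated Equilibrium,''
\emph{ACM Transactions on Economics and Computation} 3; arXiv:1306.2437.
\item C\u alinescu, G., H. Karloff, and Y. Rabani (2005), ``Approximation Algorithms for the
0-Extension Problem,'' \emph{SIAM Journal on Computing} 34.
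\item Goldberg, P. W. and A. Roth (2016), ``Bounds for the Query Complexity of Approximate
Equilibria,'' \emph{ACM Transactions on Economics and Computation} 4.
\item Gr\"unbaum, B. (1960), ``Partitions of Mass-Distributions and of Convex Bodies by
Hyperplanes,'' \emph{Pacific Journal of Mathematics} 10.
\item Harper, L. H. (1966), ``Optimal Numberings and Isoperimetric Problems on Graphs,''
\emph{Journal of Combinatorial Theory} 1.
\item Hart, S. (1976), ``A Note on the Edges of the $n$-Cube,'' \emph{Discrete Mathematics} 14.
\item Hart, S. and A. Mas-Colell (2000), ``A Simple Adaptive Procedure Leading to Correlated
Equilibrium,'' \emph{Econometrica} 68.
\item Hart, S. and N. Nisan (2018), ``The Query Complexity of Correlated Equilibria,'' \emph{Games
and Economic Behavior} 108; arXiv:1305.4874.
\item Hart, S. and D. Schmeidler (1989), ``Existence of Correlated Equilibria,'' \emph{Mathematics
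of Operations Research} 14.
\item H\aa stad, J. (1994), ``On the Size of Weights for Threshold Gates,'' \emph{SIAM Journal on
Discrete Mathematics} 7.
\item Jiang, A. X. and K. Leyton-Brown (2015), ``Polynomial-Time Computation of Exact Correlated
Equilibrium in Compact Games,'' \emph{Games and Economic Behavior} 91.
\item Llewellyn, D. C., C. Tovey, and M. Trick (1989), ``Local Optimization on Graphs,''
\emph{Discrete Applied Mathematics} 23.
\item Papadimitriou, C. H. and T. Roughgarden (2008), ``Computing Correlated Equilibria in
Multi-Player Games,'' \emph{Journal of the ACM} 55.
\item Saranurak, T. and D. Wang (2019), ``Expander Decomposition and Pruning: Faster, Stronger,
and Simpler,'' \emph{Proceedings of SODA}.
\end{list}

\end{document}
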